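\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\S}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hg}{\widehat{g}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{mythm}{Theorem}
\renewcommand{\themythm}{\Alph{mythm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic and minimal great circle fibrations]{A short proof of the rigidity of harmonic and minimal great circle fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\parindent = 0 mm
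\parskip = 3 mm

\begin{abstract}
Fourtzis, Markellos and Savas-Halilaj proved that a great circle fibration of $\S^3$ generated by a harmonic or a minimal unit vector field is a Hopf fibration. We prove both statements by one elementary argument. In either case the Gauss map of the fibration is harmonic for a suitable metric on $\S^3$. A double integral of the determinant which detects whether two fibers meet then forces one component of the Gauss map to be constant. The two local theorems of Ruh--Vilms type due to the same authors are obtained from a single formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $\zeta$ be a smooth unit vector field on a Riemannian manifold $(M,g)$. As a section of the unit tangent bundle, it pulls the Sasaki metric back to
$$
\hg(X,Y)=g(X,Y)+g(\nabla_X\zeta,\nabla_Y\zeta).
$$
Its {\em energy} and its {\em volume} are
$$
E(\zeta)=\frac12\int_M\trace_g\hg\;dv_g
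\quad\text{and}\quad
\Vol(\zeta)=\int_M dv_{\hg}.
$$
The field is called {\em harmonic}, respectively {\em minimal}, when it is critical for $E$, respectively $\Vol$, under compactly supported variations through unit vector fields. It is called {\em geodesic} when $\nabla_\zeta\zeta=0$.

The basic examples on the round sphere $\S^3\subset\R^4$ are the {\em Hopf vector fields} $\zeta_x=\mathcal{J}x$, where $\mathcal{J}$ is an orthogonal complex structure of $\R^4$. They minimise the volume, by Gluck and Ziller \cite{GZ}, and the energy, by Brito \cite{Br}. Han and Yim \cite{HY} characterised them as the unit vector fields on $\S^3$ which are harmonic as maps into the unit tangent bundle. It is conjectured that they are also the only harmonic unit vector fields; see \cite{GMMS,HS}.

We are concerned with geodesic unit vector fields on open subsets of $\S^3$, whose integral curves are arcs of great circles. Following Gluck and Warner \cite{GW}, one assigns to a point $x$ the oriented plane $G(x)=x\wedge\zeta_x$ of the circle through $x$. This {\em Gauss map} parametrises a surface in the Grassmannian $\S^2\times\S^2$. In quaternionic notation its two components are, up to scale,
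\begin{equation}\label{fpm}
f_-(x)=\overline{x}\,\zeta_x\quad\text{and}\quad f_+(x)=\zeta_x\,\overline{x}.
\end{equation}
For a fibration of $\S^3$ the surface is a graph over one of the factors \cite{GW}, and the corresponding component is the {\em quotient map}. In \cite{FMS} the orientation is chosen so that this component is $f_-$. We shall treat $f_-$ and $f_+$ alike.

Our purpose is to give short proofs of the four theorems of Fourtzis, Markellos and Savas-Halilaj \cite{FMS}, whose lettering we keep. The first two are local analogues of the theorem of Ruh and Vilms \cite{RV}. They are stated in \cite{FMS} for open sets which are unions of fibers, an assumption that we do not need.

\begin{mythm}\label{A}
Let $\zeta$ be a geodesic unit vector field on an open set $V\subset\S^3$. Then $\zeta$ is minimal exactly when its Gauss map parametrises a minimal surface of $\S^2\times\S^2$.
\end{mythm}

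\begin{mythm}\label{B}
Let $\zeta$ be a geodesic unit vector field on an open set $V\subset\S^3$, and let $f:V\to\S^2$ be either of the maps $f_\pm$, for instance the quotient map. Then $\zeta$ is harmonic exactly when $f$ is a harmonic map for the round metrics.
\end{mythm}

The other two are the global rigidity theorems.

\begin{mythm}\label{C}
Every harmonic geodesic unit vector field on $\S^3$ is a Hopf vector field, and its quotient map is a Hopf fibration.
\end{mythm}

\begin{mythm}\label{D}
Every minimal geodesic unit vector field on $\S^3$ is a Hopf vector field, and its quotient map is a Hopf fibration.
\end{mythm}

In \cite{FMS}, Theorems \ref{C} and \ref{D} are reduced, through the Gluck--Warner classification, to the Bernstein theorem of Savas-Halilaj and Smoczyk \cite{SS} for length decreasing minimal maps. For Theorem \ref{C} the reduction uses the Riccati and Codazzi equations of $\nabla\zeta$ and the maximum principle. Habib and Savas-Halilaj \cite{HS} later recovered Theorem \ref{C} from a classification on compact $3$-manifolds, which rests on Bochner--Weitzenb\"ock formulas for $\nabla\zeta$.

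None of these tools is used here. The product rule for the Laplacian of $x\wedge\zeta$ gives Theorems \ref{A} and \ref{B}. It shows that $G$ is a harmonic map for the metric $g$ when $\zeta$ is harmonic, and for the metric $\hg$ when $\zeta$ is minimal. The main point is then Proposition \ref{rigid}: {\em if $G$ is harmonic for any metric on $\S^3$, then $\zeta$ is a Hopf vector field}. Indeed, since the fibers are disjoint, the determinant $\det(x,\zeta_x,y,\zeta_y)$ does not change sign, whereas harmonicity makes its integral against $|df_+|^2(x)\,|df_-|^2(y)$ vanish.

Several ingredients are known, and we reprove them. The sign of the determinant and its expression through the two components of $G$ are the starting point of \cite{GW}; see also \cite[Section 2]{Yu}. Treating the volume as an energy with respect to $\hg$ is an idea of Gil-Medrano \cite{GM}. That $G$ is a Riemannian submersion for $\hg$ appears in \cite{GW,FMS}. The identity $\int|df|^2f=0$ for harmonic maps into spheres is classical. Our contribution is the double integral, together with the common derivation of the local theorems.

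\section{Geometry of unit vector fields}

\subsection{Notation}
From now on $g$ is the round metric and $\zeta$ is a unit vector field on an open set $V\subset\S^3$. We regard $\zeta$ and the position vector $x$ as functions with values in $\R^4$. The Laplacian $\Delta_h=\operatorname{div}_h\operatorname{grad}_h$ of a metric $h$ on $V$ acts on vector valued functions componentwise. Put
$$
\theta=\langle\zeta,dx\rangle,\qquad P=\Span\{x,\zeta\},\qquad \cH=P^\perp=\ker\theta,
$$
and write $v^\perp$ for the orthogonal projection of $v\in\R^4$ to $\cH$. We have
\begin{equation}\label{dzeta}
d\zeta(X)=\nabla_X\zeta-\theta(X)\,x,\qquad \nabla_X\zeta\in\cH,
\end{equation}
and therefore
\begin{equation}\label{ghat}
\hg=g+\langle d\zeta,d\zeta\rangle-\theta^2.
\end{equation}
If $\zeta$ is geodesic, then $d\zeta(\zeta)=-x$, and the definition of $\hg$ gives
\begin{equation}\label{dual}
h(\zeta,\cdot)=\theta\quad\text{for both } h=g \text{ and } h=\hg.
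\end{equation}

\subsection{The Euler--Lagrange equations}

\begin{lemma}\label{EL}
A geodesic unit vector field $\zeta$ is harmonic if and only if $(\Delta_g\zeta)^\perp=0$, and it is minimal if and only if $(\Delta_{\hg}\zeta)^\perp=0$.
\end{lemma}

\begin{proof}
The velocity $W$ of a compactly supported variation $\zeta_s$ is a compactly supported section of $\cH$. Every such section occurs, as one sees by normalising $\zeta+sW$. Let a dot denote the derivative at $s=0$. The first variations of $E$ and $\Vol$ both equal
$$
\frac12\int_V\trace_h\dot{\hg}\;dv_h,
$$
with $h=g$ for $E$ and $h=\hg$ for $\Vol$. By \eqref{ghat},
$$
\tfrac12\trace_h\dot{\hg}=\langle d\zeta,dW\rangle_h-\langle\theta,\dot\theta\rangle_h,
$$
and by \eqref{dual} we have $\langle\theta,\dot\theta\rangle_h=\dot\theta(\zeta)=\langle W,\zeta\rangle=0$. After an integration by parts, the first variation becomes $-\int_V\langle\Delta_h\zeta,W\rangle\,dv_h$.
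\end{proof}

\section{Fibrations by great circles}

\subsection{The Gauss map and its tension field}
Give $\Lambda^2\R^4$ its usual inner product and let $E_\pm$ be the $\pm1$-eigenspaces of the Hodge star. For $\omega=\omega_-+\omega_+$ and $\eta=\eta_-+\eta_+$ in $E_-\oplus E_+$,
\begin{equation}\label{wedge}
*(\omega\wedge\eta)=\langle\omega,*\eta\rangle=\langle\omega_+,\eta_+\rangle-\langle\omega_-,\eta_-\rangle.
\end{equation}
In particular, $|\omega_-|=|\omega_+|$ whenever $\omega$ is decomposable. Hence the Gauss map
$$
G=x\wedge\zeta=G_-+G_+
$$
takes values in $\S^2_-\times\S^2_+$, where $\S^2_\pm\subset E_\pm$ is the sphere of radius $1/\sqrt2$.

To compare with \eqref{fpm}, identify $\R^4$ with the quaternions. The space $E_\pm$ has the orthogonal basis
$$
1\wedge i\pm j\wedge k,\qquad 1\wedge j\pm k\wedge i,\qquad 1\wedge k\pm i\wedge j.
$$
The linear map $a\wedge b\mapsto\Imag(\overline{a}\,b)$ vanishes on $E_+$ and sends the basis of $E_-$ to $2i,2j,2k$. The map $a\wedge b\mapsto\Imag(b\,\overline{a})$ does the same with $E_+$ and $E_-$ exchanged. Thus $f_\pm$ is $G_\pm$ followed by a fixed homothety.

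Recall that the {\em tension field} $\tau_h(F)$ of a map $F$ into a submanifold of a euclidean space is the component of $\Delta_hF$ tangent to that submanifold, and that $F$ is {\em harmonic} when $\tau_h(F)=0$. For an isometric immersion, the tension field is the mean curvature vector, taken as a trace. In our case $\tau_h(G)=\tau_h(G_-)+\tau_h(G_+)$, with $\tau_h(G_\pm)\in E_\pm$.

\begin{lemma}\label{tension}
If $\zeta$ is geodesic and $h$ is $g$ or $\hg$, then
\begin{equation}\label{tau}
\tau_h(G)=(\Delta_hx)^\perp\wedge\zeta+x\wedge(\Delta_h\zeta)^\perp.
\end{equation}
\end{lemma}

\begin{proof}
The normal space of $\S^2_-\times\S^2_+$ at $G$ is
$$
\Span\{G_-,G_+\}=\Span\{G,*G\}=\Lambda^2P\oplus\Lambda^2\cH,
$$
so the tangent space is $P\wedge\cH$. By \eqref{dual} there is a local $h$-orthonormal frame $\{\zeta,e_2,e_3\}$ with $e_2,e_3\in\cH$. The product rule and \eqref{dzeta} give
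$$
\Delta_hG=\Delta_hx\wedge\zeta+x\wedge\Delta_h\zeta+2\,x\wedge\zeta+2\sum_{i=2}^3e_i\wedge\nabla_{e_i}\zeta.
$$
The third term lies in $\Lambda^2P$ and the last one in $\Lambda^2\cH$. Projecting the first two terms to $P\wedge\cH$ yields \eqref{tau}.
\end{proof}

\subsection{Fibrations with harmonic Gauss map}
The next statement is the only global step in the paper.

\begin{proposition}\label{rigid}
Let $\zeta$ be a geodesic unit vector field on $\S^3$ whose Gauss map is harmonic with respect to some Riemannian metric $h$ on $\S^3$. Then $\zeta$ is a Hopf vector field. One of the maps $f_\pm$ is constant and the other is a Hopf fibration.
\end{proposition}

\begin{proof}
Let $C_x=P_x\cap\S^3$ be the integral curve through $x$, and consider the symmetric function
$$
L(x,y)=\det(x,\zeta_x,y,\zeta_y)=\langle G_+(x),G_+(y)\rangle-\langle G_-(x),G_-(y)\rangle,
$$
where the second equality is \eqref{wedge}. Distinct integral curves are disjoint, so their planes meet only at the origin. Therefore $L(x,y)=0$ if and only if $y\in C_x$. Since $\S^3\setminus C_x$ is connected, $L(x,\cdot)$ has a constant sign $\varepsilon(x)$ on it. Given $x$ and $x'$, choose $y\notin C_x\cup C_{x'}$. The symmetry of $L$ gives $\varepsilon(x)=\varepsilon(y)=\varepsilon(x')$. Hence $L$ does not change sign on $\S^3\times\S^3$.

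Put $w_\pm=|dG_\pm|_h^2$. The maps $G_\pm$ are harmonic maps into spheres of radius $1/\sqrt2$, that is, $\Delta_hG_\pm=-2w_\pm G_\pm$. Integrating over $\S^3$ with respect to $dv_h$, we obtain
$$
\int w_+G_+=0\quad\text{and}\quad\int w_-G_-=0.
$$
Consequently,
$$
\iint L(x,y)\,w_+(x)\,w_-(y)
=\Big\langle\int w_+G_+,\int w_-G_+\Big\rangle-\Big\langle\int w_+G_-,\int w_-G_-\Big\rangle=0.
$$
The integrand on the left is continuous and does not change sign, so it vanishes identically. If $w_+(x)\neq0$ for some $x$, then $w_-$ vanishes on $\S^3\setminus C_x$, and by continuity everywhere. Thus one of the maps $f_\pm$ is a constant unit imaginary quaternion $q$.

If $f_+=q$, then $\zeta_x=qx$ and $f_-(x)=\overline{x}\,q\,x$. If $f_-=q$, then $\zeta_x=xq$ and $f_+(x)=x\,q\,\overline{x}$. In both cases we have a Hopf vector field and its Hopf fibration.
\end{proof}

\section{Harmonic and minimal vector fields}

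\subsection{The harmonic case}
Here we use the round metric.

\begin{proof}[Proof of Theorem \ref{B}]
Since $\Delta_gx=-3x$, formula \eqref{tau} reads
$$
\tau_g(G)=x\wedge(\Delta_g\zeta)^\perp.
$$
This $2$-vector is decomposable, so its two components have the same length:
$$
|\tau_g(G_-)|^2=|\tau_g(G_+)|^2=\tfrac12\,|(\Delta_g\zeta)^\perp|^2.
$$
The theorem now follows from Lemma \ref{EL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{B}, both components of $G$ are harmonic for $g$. Apply Proposition \ref{rigid} with $h=g$.
\end{proof}

\subsection{The minimal case}
Here we use the metric $\hg$.

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{dzeta}, $dG(X)=X\wedge\zeta+x\wedge\nabla_X\zeta$. The two summands are orthogonal, so $dG(\zeta)=0$ and
$$
|dG(X)|^2=|X|^2-\theta(X)^2+|\nabla_X\zeta|^2=\hg(X,X)-\theta(X)^2.
$$
Choose local coordinates $(t,u^1,u^2)$ with $\partial_t=\zeta$. Then $G$ depends only on $u=(u^1,u^2)$, and as a function of $u$ it is an immersion. This is the surface of the statement. Denote its induced metric by $\gamma$ and its mean curvature vector by $H$. We have
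$$
\hg=\theta^2+\gamma=(dt+a_i\,du^i)^2+\gamma_{ij}\,du^idu^j,\qquad a_i=\langle\zeta,\partial_ix\rangle.
$$
From $\partial_tx=\zeta$ and $\partial_t\zeta=-x$ we get
$$
\partial_ta_i=-\langle x,\partial_ix\rangle+\langle\zeta,\partial_i\zeta\rangle=0.
$$
Thus the coefficients of $\hg$ do not depend on $t$. We use this in two ways.

First, since $\det\hg=\det\gamma$ and $\hg^{\,ij}=\gamma^{ij}$, the coordinate formula for the Laplacian shows that $\Delta_{\hg}$ and $\Delta_\gamma$ agree on functions of $u$. Hence $\tau_{\hg}(G)=\tau_\gamma(G)=H$.

Second, $\partial_t$ commutes with $\Delta_{\hg}$. It also commutes with the projection to $\cH$, because the plane $P$ does not depend on $t$. Setting $Y=(\Delta_{\hg}\zeta)^\perp$, we therefore have $(\Delta_{\hg}x)^\perp=-\partial_tY$. Formula \eqref{tau} becomes
\begin{equation}\label{mean}
H=\tau_{\hg}(G)=x\wedge Y+\zeta\wedge\partial_tY.
\end{equation}
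As $Y$ and $\partial_tY$ lie in $\cH$, this gives $|H|^2=|Y|^2+|\partial_tY|^2$. So $H$ vanishes identically if and only if $Y$ does, and by Lemma \ref{EL} the latter means that $\zeta$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Lemma \ref{EL} and \eqref{mean}, the map $G$ is harmonic for $\hg$. Apply Proposition \ref{rigid} with $h=\hg$.
\end{proof}

\begin{remark}
We close with two comments, neither of which is used above.
\begin{enumerate}[\rm(a)]
\item Proposition \ref{rigid} is a variant of the classical fact that a harmonic map from a closed connected manifold into an open hemisphere is constant. One of the maps $G_\pm$ does take values in an open hemisphere, by the work of Gluck and Warner \cite{GW}. Indeed, they show that there are always two orthogonal fibers $C_y$ and $C_z$. If, say, $L\ge0$, then $G(z)=*G(y)$, and for every $x$
$$
2\langle G_+(x),G_+(y)\rangle=L(x,y)+L(x,z)>0.
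$$
The double integral replaces the topological argument needed to find these two fibers.
\smallskip
\item The proof depends on the splitting of $\Lambda^2\R^4$ and on the fibers being great circles. It does not give the results of \cite{HS} on other $3$-manifolds, and it does not decide whether every harmonic unit vector field on $\S^3$ is a Hopf vector field.
\end{enumerate}
\end{remark}

\end{document}
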